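\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\iu}{{\rm i}}
\newcommand{\e}{\varepsilon}
\newcommand{\G}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\err}{\mathfrak{e}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[Magnetic Hartree equations with sign-changing potentials]{Multi-peak semiclassical states for magnetic Hartree equations with sign-changing potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

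\begin{abstract}
We construct multi-peak solutions of the magnetic Hartree equation in $\R^3$, for every small value of the semiclassical parameter, with no sign condition on the electric potential $V$. The peaks lie at prescribed wells, maxima or saddles at which $V$ is positive. The only global assumption is $\liminf_{|x|\to\infty}|x|V(x)>0$, and a nonexistence theorem for solutions of arbitrary sign shows that it is sharp.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction and main results}

\subsection{Introduction}
A quantum particle which feels the Newtonian field of its own density is described by the Schr\"odinger--Newton system \cite{Pe}. If one eliminates the field, adds a magnetic potential $A$ and allows for an anisotropic interaction $W$, the standing waves solve
\[
\Big(\frac{\e}{\iu}\nabla-A(x)\Big)^2u+V(x)u=\frac1{\e^2}(W*|u|^2)u\quad\text{in }\R^3 .
\]
We are interested in small $\e>0$. With $A_\e(x)=A(\e x)$ and $V_\e(x)=V(\e x)$, a dilation gives
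\begin{equation}\label{eq}
\Big(\frac{1}{\iu}\nabla-A_\e(x)\Big)^2u+V_\e(x)u=(W*|u|^2)u\quad\text{in }\R^3 .
\end{equation}
The function $V$ is the electric potential minus the energy of the wave, so it has no reason to be positive everywhere.

For $A=0$, $W=|x|^{-1}$ and $\inf V>0$, Wei and Winter \cite{WW} found multi-peak solutions at nondegenerate critical points and at local extrema of $V$; see \cite{Se} for slowly decaying potentials. Cingolani, Secchi and Squassina \cite[Theorem 1.1]{CSS} considered general $A$ and $W$. Assuming $V\ge0$ and $\liminf_{|x|\to\infty}V>0$, and using no nondegeneracy of the limiting problem, they obtained solutions with one peak in each of $k$ given wells. For $A=0$ and Riesz kernels there has been much progress since. Moroz and Van Schaftingen \cite{MVS} obtained a positive single-peak solution at a well if $\inf(1+|x|)V>0$. For potentials with a positive lower bound, other nonlinearities were treated at wells in \cite{YZZ,CT1}, and at maxima and saddles in \cite{CT2,Se2}. Ground states which concentrate at the zeros of $V$ were studied in \cite{VSX}.

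All these results require $V\ge 0$, and for positive solutions this cannot be avoided. Indeed, it is shown in \cite{MVS} that, for $A=0$ and $W=|x|^{-1}$, a single point $x_*$ with $V(x)=o(|x-x_*|^2)$ prevents positive solutions from concentrating anywhere else. Sign-changing potentials have been studied by linking methods for local equations, see e.g.\ \cite{DW}. We are not aware of an earlier construction of peak solutions of \eqref{eq} when $V$ changes sign.

\subsection{Statement of the main results}
We make the following assumptions.
\begin{description}
\item[(A)] $A\in C^1(\R^3,\R^3)$.
\item[(W)] $W\in C^1(\R^3\setminus\{0\})$ is positive, even and homogeneous of degree $-1$.
\item[(V1)] $V\in C(\R^3,\R)$ and $\liminf_{|x|\to\infty}|x|^{\gamma}V(x)>0$ for some $\gamma\in[0,1]$.
\item[(V2)] $K^1,\dots,K^k$ are disjoint nonempty compact sets, $V=m_i>0$ on $K^i$, and each $K^i$ has an open neighbourhood $O^i$ in which (a) or (b) holds:
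\begin{itemize}
\item[(a)] $V>m_i$ on $O^i\setminus K^i$. We then call $K^i$ a \emph{well}.
\item[(b)] $V\in C^1(O^i)$, $K^i$ is the set of critical points of $V$ in $O^i$, and some class $\alpha_i\in H^*(O^i,O^i\cap\{V<m_i\};\Z_2)$ has nonzero restriction to every smaller open neighbourhood of $K^i$.
\end{itemize}
\end{description}
Condition (b) is the nonvanishing of the critical groups of $K^i$. It holds for an isolated critical set of local maxima, by pulling back the generator of $H^3(\R^3,\R^3\setminus\{x_0\})$ with $x_0\in K^i$. It also holds for an isolated critical point $x^i$ which is a strict local maximum on $x^i+\mathbb E_-$ and a local minimum on $x^i+\mathbb E_+$, where $\R^3=\mathbb E_-\oplus\mathbb E_+$. In this case, which includes all nondegenerate critical points, we take for $\alpha_i$ the pull-back of the generator of $H^*(\mathbb E_-,\mathbb E_-\setminus\{0\})$ under the projection of $x-x^i$. For a well we put $\alpha_i=1\in H^0(O^i)$.

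Let $\widetilde m=\frac12\min_i m_i$, $\widetilde V=\max\{V,\widetilde m\}$ and $\nabla_A=\nabla-\iu A_\e$. Let $H_\e$ be the completion of $C_c^\infty(\R^3,\mathbb C)$ for the norm $\|u\|_\e^2=\int|\nabla_Au|^2+\widetilde V_\e|u|^2$. Fix $\varphi\in C_c^\infty(\R^3)$ equal to $1$ near $\bigcup K^i$. Our first result is the theorem of \cite{CSS} with no sign condition on $V$.

\begin{theorem}\label{T1}
Assume {\bf(A)}, {\bf(W)}, {\bf(V1)}, {\bf(V2)}, and let all the $K^i$ be wells. For every sufficiently small $\e>0$, equation \eqref{eq} has a solution $u_\e\in H_\e$, real if $A=0$, with the following properties.
\begin{itemize}
\item[(i)] $|u_\e|$ has local maximum points $x^1_\e,\dots,x^k_\e$ with $\dist(\e x^i_\e,K^i)\to0$. Every sequence $\e\to0$ has a subsequence along which $\e x^i_\e\to x^i\in K^i$ and
\[
u_\e(x)=\varphi(\e x)\sum_{i=1}^kU_i(x-x^i_\e)\,e^{\iu(\theta_i+A(x^i)\cdot(x-x^i_\e))}+R_\e(x),\qquad \|R_\e\|_{L^\infty}\to0,
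\]
where $\theta_i\in\R$ and $U_i$ is a positive least energy solution of $-\Delta U+m_iU=(W*U^2)U$.
\item[(ii)] $\|R_\e\|_\e\to0$.
\item[(iii)] With $\mathfrak d(x)=\min_i|x-x^i_\e|$ and constants $C,c>0$ independent of $\e$,
\[
|u_\e(x)|\le C\exp\big(-c\,\mathfrak d(x)(1+\e\,\mathfrak d(x))^{-\gamma/2}\big).
\]
\end{itemize}
\end{theorem}

For $\gamma=0$, (iii) is the exponential bound of \cite{CSS}. The peaks need not be at minima.

\begin{theorem}\label{T2}
Assume {\bf(A)}, {\bf(W)}, {\bf(V1)}, {\bf(V2)}. For every sufficiently small $\e>0$, equation \eqref{eq} has a solution $u_\e\in H_\e$, real if $A=0$, which satisfies {\rm(i)}. Property {\rm(ii)} holds if each $K^i$ that is not a well is a point $x^i$, near which $V$ and $A$ are $C^2$ and
\begin{equation}\label{Loj}
(m_i-V(x))_+=o(|\nabla V(x)|)\quad\text{as }x\to x^i .
\end{equation}
Property {\rm(iii)} holds if, in addition, these points are nondegenerate and $W\in C^2(\R^3\setminus\{0\})$.
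\end{theorem}

Condition \eqref{Loj} holds at nondegenerate critical points and, by the \L ojasiewicz inequality, whenever $V$ is real analytic near $x^i$. We do not know whether (ii) and (iii) hold under {\bf(V2)} alone.

The last theorem shows that {\bf(V1)} is sharp. For positive solutions, nonexistence for fast decaying potentials is due to \cite{MVS2}. Here the sign of the solution is arbitrary.

\begin{theorem}\label{T3}
Let $A=0$ and $W=|x|^{-1}$, and let $V\in C^1(\R^3)$ be bounded. Suppose that $p(x)=|x|V(x)$ satisfies
\[
\limsup_{|x|\to\infty}p(x)\le0,\qquad\limsup_{|x|\to\infty}x\cdot\nabla p(x)\le0 .
\]
Then, for every $\e>0$, the only solution of \eqref{eq} in $H^1(\R^3,\mathbb C)$ is $u=0$.
\end{theorem}

For instance, take $A=0$, $W=|x|^{-1}$ and $V\in C^1$ satisfying {\bf(V2)}, with $V=\kappa|x|^{-\gamma}$ near infinity, $\kappa\in\R$, $\gamma\ge0$. Then the solutions of Theorem~\ref{T2} exist if and only if $\kappa>0$ and $\gamma\le1$.

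\begin{remark}
On a ball of radius comparable to $1/\e$ about the origin, the peaks produce a potential $W*|u_\e|^2\ge c\e$. If $V\le 0$ on a ball, the first Dirichlet eigenvalue of $-\Delta$ on its dilate is only $O(\e^2)$. So for $A=0$ our solutions must then change sign; this is the obstruction found in \cite{MVS}. The bound $W*|u_\e|^2\le C\e^6$, used near the zeros of $V$ in the last step of the arXiv version of \cite{CSS}, omits this contribution of the peaks. Theorem~\ref{T1} therefore also supplies a proof when $\inf V=0$.
\end{remark}

\subsection{A heuristic remark: resonance}
The region $\{V\le0\}$ carries many eigenvalues of the linearized operator. They cross zero as $\e\to0$, and they move when the peaks move. Hence neither a maximum principle nor an inverse with uniform bounds is available there. However, this region is driven only by the exponentially small tails of the peaks. The model is $\lambda v-v^3=\delta$, which has a root of size $O(\delta^{1/3})$ for every $\lambda$.

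We exploit the fact that the energy is even in the outer part $v$ of the solution, up to an exponentially small error. If there were no critical point, we could raise the dimension of a symmetric linking set by one at an exponentially small cost in energy. After polynomially many steps this contradicts the Borsuk--Ulam theorem. The dimension-raising step is borrowed from the theory of perturbations from symmetry \cite{BB,St,Ra}.

The penalization is a variant of that in \cite{BW}, and working near the whole set of ground states follows \cite{BJ,CJS,CSS}. Gradient bounds of order $\e$ away from the critical points of $V$ go back to \cite{BT,CT2}, and the centre of mass is that of \cite{CP,BaW}.

\begin{center}\textbf{Plan of the paper.}\end{center}
Section 2 collects what we need about the limiting problem. Section 3 contains the penalization argument and the proofs of Theorems~\ref{T1} and~\ref{T2}. Theorem~\ref{T3} is proved in Section~4.

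\begin{center}\textbf{Main notations.}\end{center}
\begin{enumerate}
\item $\phi_u=W*|u|^2$, $\D(u,v)=\int\phi_u|v|^2$ and $\D(u)=\D(u,u)$.
\item $|u|_2$ is the $L^2$ norm, and $\|u\|_{(a)}^2=|\nabla u|_2^2+a|u|_2^2$.
\item $\Delta_A=\nabla_A\cdot\nabla_A$, and $K^i(t)=\{x:\dist(x,K^i)<t\}$.
\item Cohomology is singular, with coefficients in $\Z_2$.
\item $C$ and $c$ are positive constants independent of $\e$. The dependence of functions and points on $\e$ is usually not displayed.
\end{enumerate}

\section{The set of ground states}

\subsection{The nonlocal term}
By {\bf(W)}, $c\le|x|W\le C$ and $|x|^2|\nabla W|\le C$. Hardy's inequality gives, for every measurable set $S$,
\begin{equation}\label{hardy}
W*(1_S|u|^2)\le C\|u\|_{L^2(S)}\big|\nabla|u|\big|_2,\qquad |\nabla W|*|u|^2\le C\big|\nabla|u|\big|_2^2 .
\end{equation}
In particular $\D(u)\le C|u|_2^3\big|\nabla|u|\big|_2$. We shall combine these bounds with the diamagnetic inequality $|\nabla|u||\le|\nabla_Au|$ without comment. In the other direction,
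\begin{equation}\label{mass}
\Big(\int_{B(x,t)}|u|^2\Big)^2\le Ct\,\D(u).
\end{equation}
If $r_n\rightharpoonup0$ in $H^1$ and $f\in H^1$, then in $L^{6/5}$ we have $\bar fr_n\to0$ strongly and $|r_n|^2\to0$ weakly. By the Hardy--Littlewood--Sobolev inequality,
\begin{equation}\label{BL}
\D(f+r_n)=\D(f)+\D(r_n)+o(1).
\end{equation}

\subsection{Compactness}
For $a>0$ define
\[
4E_a=\inf_{f\in H^1\setminus\{0\}}\frac{\|f\|_{(a)}^4}{\D(f)},\qquad
\G_a=\{U\in H^1:\ U\ge0,\ \|U\|_{(a)}^2=\D(U)=4E_a\}.
\]
By scaling, $E_a=a^{3/2}E_1>0$. The following lemma is standard; compare \cite[Section 2]{CSS}.

\begin{lemma}\label{comp}
If $f_n\ge0$ and $\limsup\|f_n\|_{(a)}^2\le4E_a\le\liminf\D(f_n)$, then after translations a subsequence converges in $H^1$ to an element of $\G_a$.
\end{lemma}
\begin{proof}
Both $\|f_n\|_{(a)}^2$ and $\D(f_n)$ tend to $4E_a$. By \cite[Lemma I.1]{Li} we may assume, after translations, that $f_n\rightharpoonup f\ne0$. Write $\D(f)=4E_at$ with $t\in(0,1]$. By \eqref{BL},
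\[
4E_a=\|f\|_{(a)}^2+\lim\|f_n-f\|_{(a)}^2\ge4E_a(\sqrt t+\sqrt{1-t}).
\]
Hence $t=1$ and $f_n\to f$.
\end{proof}

Thus $\G_a\ne\emptyset$. Its elements are the positive least energy solutions of
\begin{equation}\label{lim}
-\Delta f+af=\phi_ff .
\end{equation}
A complex $f$ with $\|f\|_{(a)}^2=\D(f)=4E_a$ has $|f|\in\G_a$ and $|\nabla |f||=|\nabla f|$, so it is a constant multiple of $|f|$ \cite[Theorem 7.8]{LL}.

Put $f^\sharp(x)=\int_{B(x,1)}f$, so that $|f^\sharp|\le3|f|_2$, and let $\cS_a=\{U\in\G_a:U^\sharp(0)=\max U^\sharp\}$. By Lemma~\ref{comp}, $\cS_a$ is compact in $H^1$, and $\G_a$ consists of the translates of its elements.

\subsection{A centre of mass}
\begin{lemma}\label{bary}
There are $d_0,R>0$ and a map $b_a$ from $\{f\in L^2(\R^3,\R):\dist_{L^2}(f,\G_a)<d_0\}$ to $\R^3$, locally Lipschitz with a uniform constant, such that $|b_a(f)-y|\le R$ whenever $U\in\cS_a$ and $|f-U(\cdot-y)|_2<d_0$.
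\end{lemma}
\begin{proof}
Let $3\mu=\min_{\cS_a}U^\sharp(0)$ and $d_0=\mu/6$. Choose $R$ so that $U^\sharp\le\mu/2$ outside $B(0,R)$ for all $U\in\cS_a$. If $|f-U(\cdot-y)|_2<d_0$, then $(f^\sharp-\mu)_+$ vanishes outside $B(y,R)$, and its integral is at least $\min_{\cS_a}\int(U^\sharp-\frac32\mu)_+>0$. Take $b_a(f)=\int x(f^\sharp-\mu)_+\big/\int(f^\sharp-\mu)_+$.
\end{proof}

\section{The penalization argument}

If $A=0$, all functions in this section are taken to be real. We set $E=\sum_iE_{m_i}$.

\subsection{Notations and framework}
Let $c_0>0$ be such that $\int|(\nabla-\iu\widetilde A)f|^2+\widetilde m|f|^2\ge c_0\|f\|_{H^1}^2$ for every field $\widetilde A$ bounded by $2\sup_{\bigcup K^i(1)}|A|$. Fix $d>0$ so small that, for each $i$, $3d$ is less than the number $d_0$ of Lemma~\ref{bary} and less than $\min_{\cS_{m_i}}|U|_2$, and that
\begin{equation}\label{smalld}
\D(f)\le\tfrac{c_0}2\|f\|_{H^1}^2\quad\text{if }|f|_2\le4d .
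\end{equation}
Next fix $\beta\in(0,1/13)$ so small that the sets $\overline{K^i(13\beta)}$ are disjoint and contained in $O^i$, and that on them $V\ge\widetilde m$ and any extra smoothness assumed in Theorem~\ref{T2} holds. One more smallness condition on $\beta$ appears in Step 2 of Proposition~\ref{key}. Finally choose $R_0\ge1$ and $\kappa>0$ with $K^i(13\beta)\subset B(0,R_0)$ and $V\ge\kappa|x|^{-\gamma}$ for $|x|\ge R_0$. Note that $V$ is bounded below, so $0\le\widetilde V-V\le C$.

Put $N^i_j=\{x:\e x\in K^i(j\beta)\}$ and $N_j=\bigcup_iN^i_j$. All cut-offs between such sets are smooth functions of $\e x$ with values in $[0,1]$. For $1\le i\le k$ let $\zeta_i=1$ on $N_8^i$ and $\zeta_i=0$ outside $N^i_9$. Let $\zeta_0=0$ on $N_{10}$ and $\zeta_0=1$ outside $N_{11}$. Define
\[
\chi(x)=\begin{cases}1&\text{on }N_{11}\setminus N_8,\\ |x|^2&\text{if }|\e x|\ge2R_0,\\0&\text{elsewhere},\end{cases}
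\qquad\qquad\delta=e^{-\sigma/\e}.
\]
The constant $\sigma>0$ will be chosen in Step 2 of Section~\ref{final}. Let $H$ be the real Hilbert space obtained by completing $C_c^\infty$ for either of the equivalent norms
\[
\|u\|^2=\|u\|_\e^2+\delta^{-1}\int\chi|u|^2,\qquad [u]^2=\e^{2/3}\|u\|^2+\sum_{i=1}^k\|\zeta_iu\|^2 .
\]
Gradients and dual norms will refer to $[\,\cdot\,]$. Since $\chi\to\infty$ at infinity, $H$ embeds compactly in $L^p$ for $2\le p<6$.

Let $g:[0,\infty)\to[0,2]$ be smooth, concave and nondecreasing, with $g(t)=t$ on $[0,1]$ and $g$ constant for large $t$. Set
\[
J(u)=\frac12\|u\|^2-\frac12\int(\widetilde V_\e-V_\e)|u|^2-\frac14\D(u),\qquad
\Gamma(u)=J(u)-\frac\delta2\,g\Big(\delta^{-2}\int\chi|u|^2\Big).
\]
The functional $\Gamma$ is smooth, and its critical points solve
\begin{equation}\label{pen}
-\Delta_Au+(V_\e+\lambda(u)\chi)u=\phi_uu,\qquad
\lambda(u)=\delta^{-1}\Big(1-g'\Big(\delta^{-2}\int\chi|u|^2\Big)\Big)\ge0 .
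\end{equation}
This is \eqref{eq} when $\int\chi|u|^2\le\delta^2$. Since $t-g(t)$ and $1-g'(t)$ are nondecreasing, $\Gamma$ and $\lambda$ are sequentially weakly lower semicontinuous. Since $0\le tg'\le g\le2$,
\begin{equation}\label{ids}
\begin{gathered}
J-\delta\le\Gamma\le J,\qquad \big|\Gamma(u)-\tfrac12\Gamma'(u)u-\tfrac14\D(u)\big|\le\delta,\\
0\le(\delta^{-1}-\lambda(u))\int\chi|u|^2\le2\delta .
\end{gathered}
\end{equation}
For a real, bounded, Lipschitz function $\eta$,
\begin{equation}\label{IMS}
\Gamma'(u)(\eta^2u)=\int|\nabla_A(\eta u)|^2+(V_\e+\lambda(u)\chi-\phi_u)|\eta u|^2-|\nabla\eta|^2|u|^2 .
\end{equation}

Let $d_i(u)=\dist_{L^2}(1_{N_8^i}|u|,\G_{m_i})$ and $\xi_i(u)=\e\,b_{m_i}(1_{N^i_8}|u|)$. We work in the open set
\[
\U=\{u\in H:\ \|u\|<2\e^{-1/3},\ d_i(u)<2d,\ \xi_i(u)\in K^i(2\beta)\text{ for all }i\},
\]
on which we define
\[
\Psi(u)=(\e^{1/3}\|u\|-1)_++\sum_{i=1}^k\Big(\frac{d_i(u)}d-1\Big)_++\sum_{i=1}^k\Big(\frac{\dist(\xi_i(u),K^i)}\beta-1\Big)_+ .
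\]
For $u\in\U$, \eqref{hardy} gives
\begin{equation}\label{onU}
\int\chi|u|^2\le4\delta\e^{-2/3},\qquad\phi_u\le C\e^{-2/3},\qquad
0\le\phi_u-\phi_{\zeta_iu}\le C\e^{1/3}\ \text{ on }N^i_9 .
\end{equation}
For the last bound, the mass in $N_{11}^i\setminus N_8^i$ is exponentially small, and the complement of $N_{11}^i$ is at distance at least $\beta/\e$ from $N_9^i$. With $u\in\U$ we associate points $y_i$ such that $1_{N_8^i}|u|$ is within $2d$, in $L^2$, of $U(\cdot-y_i)$ for some $U\in\cS_{m_i}$. Then $|\e y_i-\xi_i(u)|\le C\e$.

\subsection{Energy estimates and almost critical points}
In this subsection $\e\to0$ along a sequence, and we pass to subsequences freely.

\begin{lemma}\label{local}
Let $w\in H$ vanish outside $N_9^i$ and satisfy $\|w\|^2=\D(w)+o(1)$. Suppose that $\big||w|-U_\e(\cdot-y)\big|_2\le3d$, with $U_\e\in\cS_{m_i}$ and $\e y\to x^0\in\overline{K^i(2\beta)}$, and put $a=V(x^0)$. Then $\|w\|$ is bounded, and $f_\e(x)=e^{-\iu A(x^0)\cdot x}w(x+y)$ converges weakly in $H^1$ to some $f\ne0$ with
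\[
\liminf\|w\|^2\ge\|f\|_{(a)}^2\ge4E_a .
\]
If $f$ solves \eqref{lim}, the convergence is strong.
\end{lemma}
\begin{proof}
Since $|w|_2\le C$, we have $\D(w)\le C\|w\|$, so $\|w\|$ is bounded. We may assume $U_\e\to U$. Then $||f|-U|_2\le3d$, so $f\ne0$. The remainder $r=f_\e-f$ tends to $0$ in $L^2_{\rm loc}$, and hence $\limsup|r|_2\le3d$.

Extend the coefficients $A(\e x+\e y)-A(x^0)$ and $V(\e x+\e y)$ by $0$ and $a$ outside $N_9^i-y$. They are bounded and converge locally uniformly to $0$ and $a$. Therefore
\[
\|w\|^2\ge\|f\|_{(a)}^2+c_0\|r\|_{H^1}^2+o(1).
\]
With \eqref{BL} and \eqref{smalld} this gives $\|f\|_{(a)}^2+\frac{c_0}2\|r\|_{H^1}^2\le\D(f)+o(1)$. Thus $\|f\|_{(a)}^2\le\D(f)\le\|f\|_{(a)}^4/4E_a$, which proves the inequality. If $f$ solves \eqref{lim}, then $\|f\|^2_{(a)}=\D(f)$, and $r\to0$.
\end{proof}

\begin{proposition}\label{key}
Let $u\in\U$ satisfy $\limsup\Gamma(u)\le E$ and $[\nabla\Gamma(u)]\to0$, and put $w_i=\zeta_iu$. Then $\|u\|^2=O(\e^{-1/2})$ and $d_i(u)<d$ for small $\e$. If moreover $[\nabla\Gamma(u)]=o(\e)$, then $\D(u)\to4E$ and $\D(w_i)\to4E_{m_i}$, and along a subsequence
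\begin{equation}\label{conv}
\e y_i\to x^i\in K^i,\qquad e^{-\iu A(x^i)\cdot x}w_i(x+y_i)\to e^{\iu\theta_i}U_i\ \text{ in }H^1,\qquad U_i\in\G_{m_i}.
\end{equation}
\end{proposition}
\begin{proof}
\emph{Step 1: bounds.} We have $|w_i|_2\le C$ and $[\zeta_i^2u]\le C\|w_i\|$. By \eqref{ids}, \eqref{IMS} and \eqref{onU},
\[
\|w_i\|^2=\D(w_i)+o(1)(1+\|w_i\|).
\]
Since $\D(w_i)\le C\|w_i\|$, the norms $\|w_i\|$ and $[u]$ are bounded. Hence $\Gamma'(u)u\to0$, and \eqref{ids} yields
\begin{equation}\label{Dbound}
\sum_i\D(w_i)\le\D(u)\le4E+o(1).
\end{equation}
By \eqref{mass} on $B(0,2R_0/\e)$ and \eqref{onU} outside it, $|u|_2^2\le C\e^{-1/2}$. Then \eqref{IMS} with $\eta=1$ gives $\|u\|^2\le C\e^{-1/2}$.

\emph{Step 2: the profiles.} Let $\e y_i\to x^i$, and apply Lemma~\ref{local} to $w_i$. Testing $\Gamma'(u)$ with translates of compactly supported functions, and using \eqref{onU}, we see that the weak limit $f_i$ solves \eqref{lim} with $a=V(x^i)$. So the convergence is strong, and
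\begin{equation}\label{Dlow}
\lim\|w_i\|^2=\lim\D(w_i)=\D(f_i)=\|f_i\|^2_{(V(x^i))}\ge4E_{V(x^i)} .
\end{equation}
By \eqref{Dbound} and \eqref{Dlow}, both $\D(f_i)$ and $\|f_i\|^2_{(m_i)}$ differ from $4E_{m_i}$ by an amount which tends to $0$ with $\max_j\sup_{K^j(13\beta)}|V-m_j|$. By Lemma~\ref{comp} we may therefore fix $\beta$, independently of the sequence and of $\sigma$, so small that $\dist_{L^2}(|f_i|,\G_{m_i})\le d/2$. Then $d_i(u)<d$ for small $\e$.

\emph{Step 3: the balance of forces.} Assume now $[\nabla\Gamma(u)]=o(\e)$, and let $K^i$ be of type (b). We claim that $\nabla V(x^i)=0$. We drop the index $i$ from $N^i_j$, $w_i$ and $f_i$.

By Step 2 and \eqref{onU}, $\|u\|_{H^1(N_7\setminus N_3)}\to0$ and $\phi_u\to0$ uniformly on $N_7\setminus N_3$. Use \eqref{IMS} with a cut-off $\eta$ supported in $N_7\setminus N_3$ and equal to $1$ on $N_6\setminus N_4$. We get $c\|\eta u\|^2\le o(\e)\|\eta u\|+C\e^2$, so
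\begin{equation}\label{tail}
\int_{N_6\setminus N_4}|u|^2=O(\e^2).
\end{equation}
Let $z=\vartheta u$, where $\vartheta=1$ on $N_5$ and $\vartheta=0$ outside $N_6$, and let $Q=V_\e-\phi_u$. By \eqref{hardy}, $Q$ and $\nabla Q$ are uniformly bounded on $N_7$. The distribution
\[
\varrho=-\Delta_Az+Qz=\vartheta\,\Gamma'(u)-2\nabla\vartheta\cdot\nabla_Au-u\Delta\vartheta
\]
is $o(\e)$ in $H^{-1}(\R^3)$. Let $\widetilde\vartheta$ be a cut-off supported in $N_7$ and equal to $1$ near $\overline{N_6}$, and put $\widetilde z=z-\widetilde\vartheta(1-\Delta)^{-1}\varrho$. Then $\|\widetilde z-z\|_{H^1}=o(\e)$, and $-\Delta_A\widetilde z+Q\widetilde z$ is $o(\e)$ in $L^2$. In particular $\widetilde z\in H^2$.

Multiply by the conjugate of $\partial^A_l\widetilde z$, the $l$-th component of $\nabla_A\widetilde z$, and integrate the real part. We have $[\partial_j^A,\partial_l^A]=-\iu\e B_{jl}(\e x)$ with $B_{jl}=\partial_jA_l-\partial_lA_j$. After replacing $\widetilde z$ by $z$ in the result, we find
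\begin{equation}\label{force}
\frac12\int\partial_lQ\,|z|^2+\e\sum_j\int B_{jl}(\e x)\,\Im(\bar z\,\partial_j^Az)=o(\e).
\end{equation}
As $\nabla W$ is odd,
\[
\int\partial_l\phi_u|z|^2=\iint\partial_lW(x-x')\,|z(x)|^2\,(1-\vartheta(x')^2)|u(x')|^2\,dx\,dx' .
\]
The pairs with $x\in N_4$ or $x'\notin N_7$ satisfy $|x-x'|\ge\beta/\e$, and contribute $O(\e^2|u|_2^2)=o(\e)$. The other pairs contribute $O(\e^2\|w\|^2)$, by \eqref{hardy} and \eqref{tail}. Dividing \eqref{force} by $\e$, we obtain in the limit
\[
\frac12\partial_lV(x^i)|f|_2^2+\sum_jB_{jl}(x^i)\int\Im(\bar f\partial_jf)=0 .
\]
By \eqref{lim}, the integrable field $\Im(\bar f\nabla f)$ is divergence free, so its integral vanishes. The claim follows.

\emph{Step 4: conclusion.} By Step 3, $x^i\in K^i$ for the sets of type (b), and $V(x^i)\ge m_i$ for the wells. So equality holds in the limit in \eqref{Dbound} and \eqref{Dlow}, and $V(x^i)=m_i$ for all $i$. Hence $x^i\in K^i$ and $f_i=e^{\iu\theta_i}U_i$ with $U_i\in\G_{m_i}$.
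\end{proof}

\begin{corollary}\label{slope}
There is $\omega>0$ with the following property, for all small $\e$. If $u\in\U$ and $\Gamma(u)\le E+\omega$, then the local Lipschitz constant of $\omega\Psi$ at $u$ is at most $[\nabla\Gamma(u)]$.
\end{corollary}
\begin{proof}
Arguing by contradiction with Proposition~\ref{key}, we find $\omega_0>0$ such that the following holds for $\e<\omega_0$ and $u\in\U$ with $\Gamma(u)\le E+\omega_0$. If $[\nabla\Gamma(u)]\le\omega_0$, the first two terms of $\Psi$ vanish near $u$. If $[\nabla\Gamma(u)]\le\omega_0\e$, so does the third. The local Lipschitz constants of these terms are at most $C$, $C$ and $C\e$. So a small multiple of $\omega_0$ will do.
\end{proof}

\subsection{Critical points of the penalized functional}
Let $H^0$ be the subspace of functions in $H$ which vanish on $N_{10}\setminus N_9$. For $u\in H^0$ write $u=u_0+u_1+\dots+u_k$, where $u_i=1_{N_9^i}u$ for $i\ge1$. The involution $Tu=u-2u_0$ preserves $\U\cap H^0$, $\Gamma$ and $\Psi$. On $\U\cap H^0$ define the $T$-invariant map
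\[
\Theta=(\xi_1,\dots,\xi_k,\nu_1,\dots,\nu_k),\qquad\nu_i(u)=\|u_i\|^2-\sum_{j=1}^k\D(u_i,u_j),
\]
with values in $Y=O^1\times\dots\times O^k\times\R^k$. Let $Y_0\subset Y$ be the open set where $\nu\ne0$ or $V(\xi_i)<m_i$ for some $i$. Let $\alpha\in H^*(Y,Y_0)$ be the cross product of $\alpha_1,\dots,\alpha_k$ and the generator of $H^k(\R^k,\R^k\setminus\{0\})$. Put
\[
\ell_\e=\inf\{J(u):u\in\U\cap H^0,\ u_0=0,\ \Theta(u)\notin Y_0\},\qquad a_\e=\min\{\ell_\e,E\}-\delta^{1/4}.
\]

\begin{lemma}\label{proj}
We have $a_\e\to E$. For small $\e$ there is a continuous linear map $\Pi:H^0\to\R^n$, with $n\le C\e^{-6}$ and $\Pi T=-\Pi$, such that
\[
u\in\U\cap H^0,\quad\Pi u=0,\quad\Gamma(u)\le a_\e+\delta^{1/3}\qquad\Longrightarrow\qquad\Theta(u)\in Y_0 .
\]
\end{lemma}
\begin{proof}
A function in the definition of $\ell_\e$ satisfies $\|u_i\|^2=\D(u_i)+O(\e)$, $V(\xi_i(u))\ge m_i$ and $J(u)=\frac14\sum\|u_i\|^2$. So $\liminf\ell_\e\ge E$ by Lemma~\ref{local}.

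Cover $B(0,2R_0/\e)$ by $O(\e^{-6})$ disjoint cubes of side $\e$, and let $\Pi u$ list the averages of $u_0$ on them. Suppose $\Pi u=0$. Poincar\'e's inequality on the cubes, where $A_\e$ is bounded, and the weight $\chi$ outside them give $|u_0|_2^2\le C\e^2\|u_0\|^2$. By \eqref{onU},
\[
J(u)-J(u-u_0)\ge\tfrac12\|u_0\|^2-C\e^{-2/3}|u_0|_2^2\ge0 .
\]
If $\Theta(u)\notin Y_0$, then $\Gamma(u)\ge J(u-u_0)-\delta\ge\ell_\e-\delta>a_\e+\delta^{1/3}$.
\end{proof}

Let $(P,P_0)$ be a finite CW pair. We call a continuous map $h:P\to\{u\in\U\cap H^0:u_0=0,\ \Psi(u)=0\}$ \emph{admissible} if $\Gamma\circ h\le a_\e$ on $P_0$ and $(\Theta\circ h)^*\alpha\ne0$ in $H^*(P,P_0)$. Note that $\Theta(h(P_0))\subset Y_0$ by Lemma~\ref{proj}. Define
\[
c_\e=\inf_{h\text{ admissible}}\ \max_P\Gamma\circ h .
\]
For admissible $h$ the set $\Theta(h(P))$ is not contained in $Y_0$, so $c_\e\ge a_\e$.

We obtain admissible maps by moving and rescaling given bumps. Suppose that $z_i\in H^1$ is supported in $B(y_i,\beta/\e)$, and that \eqref{conv} holds with $z_i$ in place of $w_i$. Fix $t_0\in(0,\frac12)$ with $t_0|U|_2<d$ for all $U\in\bigcup\cS_{m_i}$. For $q_i\in K^i(\beta)$ and $t\in I=[1-t_0,1+t_0]^k$ put
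\[
z_i^{q_i}(x)=e^{\iu(A(q_i)-A(\e y_i))\cdot x}z_i(x+y_i-q_i/\e),\qquad F(q,t)=\Gamma\Big(\sum_i\sqrt{t_i}\,z_i^{q_i}\Big).
\]
These functions are supported in $N_2$, where $\chi=0$. A change of variables gives
\begin{equation}\label{F}
\begin{split}
F(q,t)={}&\sum_i\frac{t_i}2\int|(\nabla-\iu A_i^{q_i})z_i|^2+V(q_i+\e(x-y_i))|z_i|^2-\sum_i\frac{t_i^2}4\D(z_i)\\
&-\e\sum_{i<j}\frac{t_it_j}2\iint W\big(q_i-q_j+\e(x-y_i)-\e(x'-y_j)\big)|z_i(x)|^2|z_j(x')|^2,
\end{split}
\end{equation}
where $A_i^{q_i}(x)=A(q_i+\e(x-y_i))-A(q_i)+A(\e y_i)$.

\begin{lemma}\label{cells}
Let $r\in(0,\beta)$ be small enough. Let $(P^i,P_0^i)$ be finite CW pairs and $q_i:P^i\to K^i(r)$ continuous maps, depending on $\e$, such that for some $\tau>0$ independent of $\e$
\begin{equation}\label{cyc}
V\circ q_i\le m_i+o(1)\ \text{ on }P^i,\qquad V\circ q_i\le m_i-\tau\ \text{ on }P^i_0,\qquad q_i^*\alpha_i\ne0 .
\end{equation}
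Then $c_\e\le\max_{p,t}F(q(p),t)\le E+o(1)$ for small $\e$.
\end{lemma}
\begin{proof}
Let $(P,P_0)=\prod_i(P^i,P^i_0)\times(I,\partial I)$ and $h(p,t)=\sum\sqrt{t_i}\,z_i^{q_i(p_i)}$, and put $M_i=|U_i|_2^2$. Uniformly on $P$ we have $d_i(h)<d$, $\xi_i(h)=q_i+O(\e)$ and
\begin{align*}
\Gamma(h)&=E-\sum_iE_{m_i}(t_i-1)^2+\frac12\sum_it_iM_i(V(q_i)-m_i)+o(1),\\
\nu_i(h)&=t_i\big(4E_{m_i}(1-t_i)+M_i(V(q_i)-m_i)\big)+o(1).
\end{align*}
Hence $\Psi(h)=0$ and $\Gamma(h)\le E+o(1)$. On $P_0$ we have $\Gamma(h)\le E-c\le a_\e$. If $r$ is small, $\nu_i(h)$ has the sign of $1-t_i$ when $|t_i-1|=t_0$. So the linear homotopy from $\Theta\circ h$ to $(p,t)\mapsto(q(p),(1-t_i)_i)$ maps $P_0$ into $Y_0$. By the K\"unneth formula, $(\Theta\circ h)^*\alpha\ne0$, and $h$ is admissible.
\end{proof}

For a well, \eqref{cyc} holds when $P^i$ is a point, $P_0^i=\emptyset$ and $q_i=\e y_i$. We always make this choice. For the other sets we use the next lemma.

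\begin{lemma}\label{cycles}
If $K^i$ is of type {\rm(b)} and $r\in(0,\beta)$, there are maps $q_i$ which satisfy \eqref{cyc} and $V\circ q_i\le m_i+\e^2$.
\end{lemma}
\begin{proof}
Let $r'<r/2$. The class $\alpha_i$ is nonzero on a relative singular cycle in $K^i(r')$. This gives a map $q:P^i\to K^i(r')$ with $q^*\alpha_i\ne0$ and $\max_{P_0^i}V\circ q<m_i$.

Take a locally Lipschitz field $Z$ on $O^i\setminus K^i$ with $|Z|\le1$ and $Z\cdot\nabla V\ge\frac12|\nabla V|$, and deform $q$ by the flow of $-(V-m_i-\e^2/2)_+Z$. This flow fixes $\{V\le m_i\}$. Along an orbit crossing $K^i(r)\setminus K^i(r/2)$, the function $V$ would decrease by a fixed amount while staying above $m_i$. For small $r'$ this is impossible. So the orbits stay in $K^i(r)$, and after a finite time $V\le m_i+\e^2$ on all of them.
\end{proof}

Take $x^i\in K^i$, $y_i=x^i/\e$, $U_i\in\G_{m_i}$, and let $z_i$ be a cut-off of $e^{\iu A(x^i)\cdot(x-y_i)}U_i(x-y_i)$. The last three lemmas give
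\begin{equation}\label{levels}
a_\e\le c_\e,\qquad\lim a_\e=\lim c_\e=E .
\end{equation}

We need the Borsuk--Ulam theorem in the following form.

\begin{lemma}\label{BU}
Let $(P,P_0)$ be a finite CW pair and $S=[-1,1]^{n+1}$. Let $\Theta':P\times S\to Y$ be even and $\Pi':P\times S\to\R^n$ odd in $s\in S$, both continuous. Suppose that $\Theta'(p,s)\in Y_0$ whenever $\Pi'(p,s)=0$ and either $p\in P_0$ or $s\in\partial S$. Then $\Theta'(\cdot,0)^*\alpha=0$.
\end{lemma}
\begin{proof}
We use Borel cohomology $H_G^*$ for $G=\Z_2$, see \cite[Chapter III]{tD}. The group acts trivially on $P$ and $Y$, so $H_G^*(P,P_0)=H^*(P,P_0)[e]$ with $\deg e=1$. For the antipodal action, the Thom class $\tau_j\in H_G^j(\R^j,\R^j\setminus\{0\})$ restricts to $e^j$ at the origin.

By assumption $(\Theta',\Pi')$ is an equivariant map from $(P,P_0)\times(S,\partial S)$ to $(Y,Y_0)\times(\R^n,\R^n\setminus\{0\})$. By the Thom isomorphism, the pull-back of $\alpha\times\tau_n$ equals $\alpha'\times\tau_{n+1}$ for some $\alpha'\in H^*(P,P_0)[e]$. Restricting to $s=0$, where $\Pi'=0$, we get $\Theta'(\cdot,0)^*\alpha\cdot e^n=\alpha'e^{n+1}$. Now compare the coefficients of $e^n$.
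\end{proof}

\begin{proposition}\label{exist}
For every small $\e$, $\Gamma$ has a critical point $u\in\U$ with $\Gamma(u)\le c_\e+\delta^{1/3}$.
\end{proposition}
\begin{proof}
Let $\Lambda=\max\{\Gamma,a_\e\}+\omega\Psi$ and
\[
X_j=\{u\in\U:\Lambda(u)\le c_\e+(j+1)\delta^{1/2}\},\qquad0\le j\le n+1 .
\]
For small $\e$ we have $(n+2)\delta^{1/2}\le\delta^{1/3}$. By \eqref{levels}, $\Psi\le\frac12$ and $\Gamma\le E+\omega$ on $X=X_{n+1}$. Thus $X$ is bounded and sequentially weakly closed in $H$. Suppose that it contains no critical point.

\emph{Step 1: $\inf_X[\nabla\Gamma]>0$.} Otherwise there are $v_j\in X$ with $\Gamma'(v_j)\to0$, $v_j\rightharpoonup u\in X$ and $\lambda(v_j)\to\lambda$. Then $u$ solves \eqref{pen} with $\lambda$ in place of $\lambda(u)$. If $\lambda>0$, testing with $v_j-u$ shows that $v_j\to u$, so $\lambda(u)=\lambda$. If $\lambda=0$, then $\lambda(u)=0$ by lower semicontinuity. In both cases $u$ is a critical point, a contradiction.

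\emph{Step 2: a deformation of $X_n\cap H^0$.} Let $\Phi_t$ be the flow of $-\min\{(\Gamma-a_\e)_+,1\}\nabla\Gamma$. By Corollary~\ref{slope}, $\Lambda$ does not increase along orbits in $X$. So the flow is defined on $X$ for all $t\ge0$. By Step 1, there is $t_*$ with $\Gamma\circ\Phi_{t_*}\le a_\e+\frac12\delta^{1/2}$ on $X$.

The flow does not preserve $H^0$, but a cut-off brings it back at little cost. Let $\zeta=\zeta_0+\dots+\zeta_k$ and $\eta=1-s+s\zeta$, $s\in[0,1]$. Then $\zeta H\subset H^0$, and $\eta=1$ outside $N_{11}\setminus N_8$. Moreover
\[
\int|\nabla_A(\eta u)|^2=\int\eta^2|\nabla_Au|^2-\eta\Delta\eta\,|u|^2,\qquad\D(u)-\D(\eta u)\le2\int(1-\eta^2)\phi_u|u|^2 .
\]
For $u\in X$, \eqref{ids} and \eqref{onU} give $\|\eta u\|\le(1+C\delta)\|u\|$ and $\Gamma(\eta u)\le\Gamma(u)+C\delta\e^{-4/3}$, while $d_i$ and $\xi_i$ are unchanged. So $\eta u\in\U$, and multiplication by $\eta$ raises $\Gamma$ and $\Lambda$ by at most $\frac12\delta^{1/2}$.

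For $u\in X_n\cap H^0$, follow first the path $s\mapsto(1-s+s\zeta)u$ and then the path $t\mapsto\zeta\Phi_t(u)$, $0\le t\le t_*$. This defines a homotopy $\mathcal H_t$, $t\in[0,1]$, with values in $\U\cap H^0$, such that $\mathcal H_0u=u$ and
\[
\Lambda(\mathcal H_tu)\le\Lambda(u)+\delta^{1/2},\qquad\Gamma(\mathcal H_tu)\le\Gamma(u)+\delta^{1/2},\qquad\Gamma(\mathcal H_1u)\le a_\e+\delta^{1/2}.
\]

\emph{Step 3: raising the dimension.} Choose an admissible map $h_0:P\to X_0$. Define $h_j:P\times[-1,1]^j\to X_j\cap H^0$ for $j\le n+1$ by
\[
h_{j+1}(p,s,t)=\begin{cases}\mathcal H_t\,h_j(p,s),&t\ge0,\\ T\,\mathcal H_{-t}\,h_j(p,-s),&t\le0.\end{cases}
\]
By induction, starting from $Th_0=h_0$, the map $h_j$ is continuous, $h_j(p,0)=h_0(p)$, and $h_j(p,-s)=Th_j(p,s)$. Also, $\Gamma(h_j(p,s))\le a_\e+j\delta^{1/2}$ if $p\in P_0$ or $s\in\partial[-1,1]^j$. By Lemma~\ref{proj}, the maps $\Theta\circ h_{n+1}$ and $\Pi\circ h_{n+1}$ satisfy the hypotheses of Lemma~\ref{BU}. Hence $(\Theta\circ h_0)^*\alpha=0$, although $h_0$ is admissible.
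\end{proof}

\subsection{Proof of Theorems \ref{T1} and \ref{T2}}\label{final}
Let $u=u_\e$ be given by Proposition~\ref{exist}, and let $x^i_\e$ be a maximum point of $|u|$ in $\overline{N_1^i}$. It suffices to show that every sequence $\e\to0$ has a subsequence along which the assertions hold, with some constants. So, by \eqref{levels}, we may assume all the conclusions of Proposition~\ref{key}. By \eqref{pen} and Kato's inequality,
\begin{equation}\label{kato}
-\Delta|u|+(V_\e-\phi_u)|u|\le0\quad\text{in }\R^3 .
\end{equation}

\emph{Step 1: the potential $\phi_u$.} Let $\rho=|u|^2-\sum_{i\ge1}|w_i|^2\ge0$. Then $\int(W*\rho)\rho\le\D(u)-\sum\D(w_i)\to0$. As in \eqref{mass}, $\int_{B(x,t)}\rho\le o(1)\sqrt t$ uniformly in $x$ and $t$. Summing over dyadic shells, the part of $W*\rho(x)$ coming from outside $B(x,1)$ is $o(1)$.

Let $\eta$ be a cut-off between $B(x,1)$ and $B(x,2)$. By \eqref{IMS} and \eqref{mass},
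\[
\int|\nabla_A(\eta u)|^2\le C\int_{B(x,2)}|u|^2+\D(u)\le C.
\]
By the Cauchy--Schwarz and Hardy inequalities, the part coming from $B(x,1)$ is at most $C(\int_{B(x,1)}\rho)^{1/2}=o(1)$. Thus $\phi_u-\sum\phi_{w_i}\to0$ uniformly on $\R^3$.

By \eqref{conv}, it follows that $\phi_u$ is bounded, that $\phi_u=o(1)$ outside $N_1$, and that $\phi_u\le\widetilde m/2$ outside $\bigcup B(y_i,R_1)$ for some $R_1$. The local estimate for subsolutions \cite[Theorem 8.17]{GT} and \eqref{IMS} now give
\begin{equation}\label{loc}
|u(x)|+\|\nabla_Au\|_{L^2(B(x,1))}\le C\|u\|_{L^2(B(x,2))}\le C .
\end{equation}
In particular $u\to0$ uniformly outside $N_{12}$.

\emph{Step 2: removal of the penalization.} Let $x\in N_{12}^i$ and $l=\min\{|x-y_i|-R_1,\beta/\e\}$. If $l>0$, then $V_\e-\phi_u\ge\widetilde m/2$ on $B(x,l)$. Comparing $|u|$ in this ball with a multiple of $\sum_j\cosh(\sqrt{\widetilde m/2}\,(x'_j-x_j))$, we get $|u(x)|\le C\exp(-\frac12\sqrt{\widetilde m/2}\,l)$. Since $\e|x-y_i|$ is bounded,
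\begin{equation}\label{dec1}
|u(x)|\le Ce^{-c|x-y_i|}\quad\text{on }N^i_{12},
\end{equation}
where $c$ depends only on $\widetilde m$, $\beta$ and $R_0$.

If $|\e x|\ge4R_0$, split the integral defining $\phi_u(x)$ at $|x'|=|x|/2$, and use \eqref{hardy} and the weight $\chi$ for the outer part. This gives $\phi_u(x)\le C\|u\|^2/|x|=O(\e^{1/2})/|\e x|$. With Step 1, we conclude that $V_\e-\phi_u\ge\frac\kappa2|\e x|^{-\gamma}$ for $|\e x|\ge R_0$. Put $b=1-\gamma/2$ and
\[
\psi(x)=\exp\big(-\sqrt{\kappa/2}\;\e^{-1}(|\e x|^{b}-R_0^{b})\big).
\]
Then $\Delta\psi\le\frac\kappa2|\e x|^{-\gamma}\psi$. Since $|u|\in H^1$, \eqref{kato} and the weak maximum principle give
\begin{equation}\label{dec2}
|u(x)|\le\psi(x)\max_{|\e x'|=R_0}|u(x')|\quad\text{for }|\e x|\ge R_0 .
\end{equation}
By \eqref{dec1} and \eqref{dec2}, $\int\chi|u|^2\le Ce^{-c_1/\e}$, where $c_1>0$ depends only on $\widetilde m,\beta,R_0$ and $\kappa$. We fix $\sigma=c_1/3$. Then $\int\chi|u|^2\le\delta^2$ for small $\e$, and $u$ solves \eqref{eq}.

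By elliptic regularity, the convergence in \eqref{conv} is locally uniform. By \eqref{dec1}, $x^i_\e-y_i$ is bounded, so $x^i_\e$ is a local maximum point of $|u|$, and we may assume that $x_\e^i-y_i$ converges. After translating $U_i$ and changing $\theta_i$, assertion (i) follows from \eqref{conv}, \eqref{dec1} and the last sentence of Step 1.

\emph{Step 3: the mass outside the peaks.} Write $\err$ for any quantity which is $O(e^{-c/\e})$. Let $v=\zeta_0u$ and $s=|v|_2^2$. By \eqref{mass} and \eqref{onU}, $\D(v)\ge c\e s^2-\err$.

Let $z_i=\vartheta(\e(x-y_i))u$, where $\vartheta\in C_c^\infty(B(0,\beta),[0,1])$ equals $1$ on $B(0,\beta/2)$, and let $z=\sum z_i$. The functions $z_i\in H^2$ satisfy \eqref{conv}. By \eqref{loc} and \eqref{dec1},
\begin{gather}
\int|x-y_i|^2(|z_i|^2+|\nabla z_i|^2)\le C,\label{mom}\\
-\Delta_Az+(V_\e-\phi_z)z=\phi_vz+\err\quad\text{in }L^2 .\label{zeq}
\end{gather}
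Form the function $F$ of \eqref{F} with these $z_i$, and put $q^0=(\e y_i)_i$ and $\mathbf 1=(1,\dots,1)$. Test \eqref{zeq} with $z$, and use $|u|^2\ge|z|^2+|v|^2$ and \eqref{ids}. We obtain
\[
F(q^0,\mathbf1)=\tfrac14\D(z)+\tfrac12\D(z,v)+\err\le\tfrac14\D(u)-\tfrac14\D(v)+\err\le c_\e-c\e s^2+\err .
\]
By Lemma~\ref{cells}, for any maps $q_i$ as in that lemma,
\begin{equation}\label{main}
c\e s^2\le\max_{p,t}F(q(p),t)-F(q^0,\mathbf1)+\err .
\end{equation}

On the support of $z$ we have $\phi_v\le C\e s$ and $|\nabla\phi_v|\le C\e^2s$. The derivative of $z_i^{q_i}$ at $q_i^0$ in the $l$-th direction is $-\e^{-1}\partial_lz_i+\iu(\partial_lA(q_i^0)\cdot x)z_i$. So, by \eqref{zeq}, the derivatives of $F$ at $(q^0,\mathbf 1)$ with respect to $t_i$ and $q_i$ are $\frac12\int\phi_v|z_i|^2+\err$ and $\frac1{2\e}\int\nabla\phi_v|z_i|^2+\err$. Hence
\begin{equation}\label{grad}
|\nabla F(q^0,\mathbf1)|\le C\e s+\err ,
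\end{equation}
where the $q_i$ belonging to wells are kept fixed. Finally, $F$ is quadratic in $t$, and its Hessian in $t$ tends to $-2\operatorname{diag}(E_{m_i})$. Therefore
\begin{equation}\label{tmax}
\max_{t\in I}F(q^0,t)\le F(q^0,\mathbf1)+C\e^2s^2+\err .
\end{equation}

\emph{Step 4: wells.} If all the $K^i$ are wells, then $q\equiv q^0$ in \eqref{main}, and \eqref{tmax} gives $s=\err$.

Whenever $s=\err$, \eqref{loc} shows that $|u|\le Ce^{-c/\e}$ outside $N_{12}$. Together with \eqref{dec1} and \eqref{dec2}, this is (iii). Whenever $s\to0$, \eqref{IMS} with $\eta=1-\sum_{i\ge1}\zeta_i$ gives $\|u-\sum w_i\|_\e^2\le C(s+\err)\to0$. Together with \eqref{conv}, this is (ii). Theorem~\ref{T1} is proved.

\emph{Step 5: points satisfying \eqref{Loj}.} Let $i$ run over the indices for which $K^i=\{x^i\}$ is not a well. Since $V$ and $A$ are $C^2$ near $x^i$, \eqref{F} and \eqref{mom} give
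\begin{equation}\label{dq}
\nabla_{q_i}F(q,t)=\tfrac12t_i|z_i|_2^2\,\nabla V(q_i)+O(\e)
\end{equation}
uniformly. By \eqref{grad}, $|\nabla V(q_i^0)|\le C\e(1+s)$. Then \eqref{Loj} gives $(m_i-V(q_i^0))_+=o(\e)(1+s)$.

Fix a small $r$ and take the maps $q_i$ of Lemma~\ref{cycles}. Integrating \eqref{dq} along segments in the balls $B(x^i,r)$, we get
\[
F(q(p),t)\le F(q^0,t)+C\sum_i(m_i+\e^2-V(q^0_i))_++Cr\e .
\]
With \eqref{main} and \eqref{tmax}, this yields $s^2\le o(1)(1+s)+Cr$, where $C$ does not depend on $r$. Hence $s\to0$, and (ii) holds.

\emph{Step 6: nondegenerate points.} Let $P^i$ be the closed ball of radius $r/2$ in the negative eigenspace of $D^2V(x^i)$, let $P^i_0$ be its boundary, and let $q_i(p_i)=q_i^0+p_i$. For small $r$ these maps satisfy \eqref{cyc}. Now $W$ is also $C^2$, so we can differentiate \eqref{F} twice. By \eqref{mom} and the uniform continuity of $D^2A$ and $D^2V$,
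\[
\nabla^2_{q_i}F=\tfrac12t_i|z_i|_2^2\,D^2V(q_i)+o(1),\qquad\partial_{t_i}\nabla_{q_i}F=O(r)+o(1).
\]
The second derivatives which mix two different indices are $O(\e)$. So, for a fixed small $r$, the function $(p,t)\mapsto F(q(p),t)$ is uniformly concave. By \eqref{grad}, its maximum is at most $F(q^0,\mathbf1)+C\e^2s^2+\err$. Now \eqref{main} gives $s=\err$, and (iii) holds. Theorem~\ref{T2} is proved.\qed

\section{Optimality of the condition at infinity}

We prove Theorem~\ref{T3}. Its hypotheses are invariant under $V\mapsto V_\e$, so we take $\e=1$. Suppose that $u\ne0$ is a solution in $H^1$. Write $r=|x|$, $\rho=|u|^2$, $M=\int\rho$, $\phi=\phi_u$ and $Q=\phi-V$, so that $-\Delta u=Qu$. By elliptic regularity, $u\in H^2\cap C^2$ and $\phi\in C^1$. For large $r$ we have $\phi\ge c/r$, and by hypothesis
\begin{equation}\label{Vr}
\partial_r(r^2V)=p+x\cdot\nabla p\le o(1)-rV_- ,\qquad V_+=o(1/r).
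\end{equation}

\emph{Step 1: a virial estimate.} Let $\eta$ be smooth, radial and compactly supported, and let $X=\eta x$. Testing the equation with $\eta u$ gives
\begin{equation}\label{en}
\int\eta|\nabla u|^2=\int\big(\eta Q+\tfrac12\Delta\eta\big)\rho .
\end{equation}
Testing it with $X\cdot\nabla u+\frac12(\dv X)u$ and subtracting \eqref{en}, we get
\begin{equation}\label{vir}
\int r\eta'|\partial_ru|^2+\int\big(\eta\phi+\tfrac12X\cdot\nabla\phi\big)\rho-\int\eta\,\frac{\partial_r(r^2V)}{2r}\rho=\int\big(\tfrac14\Delta\dv X-\tfrac12\Delta\eta\big)\rho .
\end{equation}
By symmetry,
\[
\int X\cdot\nabla\phi\,\rho=-\frac12\iint\frac{(X(x)-X(y))\cdot(x-y)}{|x-y|^3}\rho(x)\rho(y).
\]
By \eqref{Vr}, $-\partial_r(r^2V)/2r\ge\frac12V_--\frac18\phi$ outside a fixed ball, and this quantity is bounded inside the ball. After inserting these two facts in \eqref{vir}, we may take $\eta=r^2/(1+\tau r^2)$ with $\tau>0$: multiply it by a cut-off at radius $L$, and let $L\to\infty$ by dominated convergence. For this $\eta$ we have $\eta'\ge0$, and $\Delta\eta$ and $\Delta\dv X$ are bounded uniformly in $\tau$. Moreover
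\begin{align*}
(X(x)-X(y))\cdot(x-y)&=\frac{\eta(x)+\eta(y)}2|x-y|^2+\frac{(|x|^2-|y|^2)^2}{2(1+\tau|x|^2)(1+\tau|y|^2)}\\
&\le\frac32(\eta(x)+\eta(y))|x-y|^2,
\end{align*}
because $(|x|^2-|y|^2)^2\le2(|x|^2+|y|^2)|x-y|^2$. So the second term of \eqref{vir} is at least $\frac14\int\eta\phi\rho$. It follows that $\int\eta(\phi+V_-)\rho\le C$, with $C$ independent of $\tau$. Using \eqref{en} and \eqref{Vr}, and letting $\tau\to0$, we obtain
\begin{equation}\label{wt}
\int r^2\big(|\nabla u|^2+|Q|\rho\big)<\infty .
\end{equation}

\emph{Step 2: the effective potential.} We have
\[
\partial_r(r^2\phi)(x)=\int r\Big(\frac2{|x-y|}-\frac{x\cdot(x-y)}{|x-y|^3}\Big)\rho(y)\,dy .
\]
On $\{|x-y|\ge r/2\}$ the kernel is bounded, and it tends to $1$ for each $y$ as $r\to\infty$. By Hardy's inequality and \eqref{wt}, the rest of the integral is bounded by $C\int_{|y|>r/4}(|y|^2|\nabla u|^2+\rho)=o(1)$. So $\partial_r(r^2\phi)\to M$. By \eqref{Vr}, there is $r_0\ge4/M^2$ such that
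\[
\partial_r(r^2Q)\ge M/2\quad\text{for }r\ge r_0 .
\]

\emph{Step 3: growth of the solution.} We adapt the method of Kato \cite{Ka}. Regard $w_n(r)=r^{n+1}u(r\,\cdot)$ as a function with values in $L^2(S^2)$, whose norm we denote by $\|\cdot\|_S$, and let $\nabla_S$ be the gradient on $S^2$. Set
\[
G_n(r)=\int_{S^2}r^2|w_n'|^2+\big(r^2Q+n(n+1)\big)|w_n|^2-|\nabla_Sw_n|^2 .
\]
The equation gives
\[
G_n'=(4n+2)r\|w_n'\|_S^2+\int_{S^2}\partial_r(r^2Q)|w_n|^2 .
\]
Thus $G_0$ is nondecreasing on $[r_0,\infty)$. It is integrable there by \eqref{wt}, so $G_0\le0$.

Let $\widetilde G_n=G_n-\sqrt r\,\|w_n\|_S^2$. If $r\ge r_0$ and $(4n+2)M\ge4$, then
\[
\widetilde G_n'\ge(4n+2)r\|w_n'\|_S^2+\tfrac M4\|w_n\|_S^2-2\sqrt r\,\|w_n\|_S\|w_n'\|_S\ge0 .
\]
On the other hand,
\[
r^{-2n}\widetilde G_n=G_0+nr\big(\|w_0\|_S^2\big)'+\big(n(2n+1)-\sqrt r\big)\|w_0\|_S^2 .
\]
Suppose that $w_0(r_1)\ne0$ for some $r_1\ge r_0$. For a large $n$ we have $\widetilde G_n(r_1)>0$, and so $\widetilde G_n>0$ on $[r_1,\infty)$. Since $G_0\le0$, it follows that $\|w_0\|_S^2$ is strictly increasing for large $r$. This contradicts $\int_0^\infty\|w_0\|_S^2\,dr=M$. Hence $u=0$ for $r\ge r_0$. As $Q$ is bounded, unique continuation gives $u=0$, a contradiction.\qed

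\end{document}
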